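\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ze}{\varepsilon}
\newcommand{\zW}{\Omega}
\newcommand{\zG}{\Gamma}
\newcommand{\zt}{\tau}
\newcommand{\zd}{\delta}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Wz}{\overline{\Omega}_{0,\tau}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\stat}[2]{\vskip 8pt\noindent{\bf #1}\ {\it #2}\vskip 8pt}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\vskip 8pt}

\begin{document}

\title{The Steady State Fluctuation Relation for the Dissipation Function, to All Orders in the Driving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\\[6pt]
We prove the steady state fluctuation relation for the dissipation function, to all orders in the driving, in a class of time reversible systems which need not be Anosov and whose steady state need not be unique. The dynamical assumptions concern only the equilibrium system. It is hyperbolic transversally to its continuous symmetries, and its time averaged two-point correlations decay as some power of time, however small. For driving strength $\ze$, every averaging time $\zt$ and every $k$, the logarithms of the transient and of the steady state exponential moments differ by at most $C_k(\ze+\zt\ze^k)$. The bound becomes $C_k(\ze^2+\zt\ze^k)$ if correlations decay without averaging. The fluctuation relation therefore holds in every steady state, for arbitrarily long averaging times, with a tolerance smaller than any power of the driving. The class contains systems of any number of weakly interacting, individually thermostatted particles. A mode-locked model shows that the tolerance cannot be improved under these assumptions.

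\section{INTRODUCTION}

A steady state fluctuation relation (FR) compares the probability that a driven system dissipates at an average rate $A$, during a time $\zt$, with the probability that it does so at the rate $-A$. Let $\Wz$ be the time average of the dissipation function $\zW$, let $\mu_\infty$ be the steady state, and set $A_\zd^\pm=(\pm A-\zd,\pm A+\zd)$. The steady state $\zW$-FR with tolerance $\gamma$ reads
\be
A-\gamma\le\frac1\zt\ln\frac{\mu_\infty(\Wz\in A_\zd^+)}{\mu_\infty(\Wz\in A_\zd^-)}\le A+\gamma ,
\label{FR}
\ee
for small $\zd$ and large $\zt$.

Such a relation was first found by Evans, Cohen and Morriss \cite{ECM}. Evans and Searles \cite{ES} obtained its transient counterpart, in which the initial ensemble replaces $\mu_\infty$ and time reversibility suffices. The steady state relation was proven by Gallavotti and Cohen for Anosov maps \cite{GC,Ruelle}. It was extended to Anosov flows \cite{Gentile}, to expansive maps with specification \cite{MV}, to weak Gibbs states \cite{CJPS}, and to the collision map of the weakly driven Lorentz gas \cite{DRZ}; see \cite{book} for a recent account. In all these cases, either the driven dynamics is uniformly hyperbolic or the steady state is known to be of Gibbs type.

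Searles, Rondoni and Evans \cite{SRE} proposed that much less is needed. Assuming a unique steady state, they reduced (\ref{FR}) to a bound on the conditional average
\be
\left\langle e^{-\zW_{0,t}-\zW_{t+\zt,2t+\zt}}\right\rangle_{\overline\zW_{t,t+\zt}\in A_\zd^+}
\label{cond}
\ee
as $t\to\infty$, where $\zW_{s,t}$ is the dissipation accumulated between the times $s$ and $t$. They argued, without proof, that this bound results from the decay of correlations, and that the convergence time does not grow as the field decreases. They left open the problem of finding the systems for which the bound holds. Jak\v{s}i\'c, Pillet and Rey-Bellet \cite{JPR} later isolated the equality of the transient and steady state generating functions as the property to be established. It is known that this equality can fail \cite{CG}.

The Anosov condition is already lost in simple many-particle models. One thermostatted particle on a negatively curved manifold, in a weak field, is an Anosov flow \cite{BGM,Woj}. Two such particles are not, because one of them can be shifted in time relative to the other. Neutral directions of this kind destroy structural stability. For perturbations of such systems, even the uniqueness of the steady state is a hard problem, treated for certain three-dimensional flows in \cite{Dol,TZ}. Dolgopyat \cite{Dol} showed that linear response can nevertheless be proven, for all the candidate steady states at once.

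The purpose of this paper is to obtain the FR in a setting of that kind, from the decay of two-point correlations at equilibrium. We assume nothing about the ergodic properties of the driven system.

\stat{Remark.}{The FR concerns events of probability exponentially small in $\zt$, at fixed driving. It does not follow from response theory or from a central limit theorem. The essential feature of the estimates below is that they hold for all $\zt$ at once.}

Section 2 gives the assumptions and recalls the transient FR. Section 3 shows that the initial ensemble and all steady states belong to one class of measures, which is preserved when trajectories are reweighted. Section 4 extends the decay of equilibrium correlations to that class. The steady state relations are stated and proven in Section 5, and discussed in Section 6. Appendix A treats interacting particles, and Appendix B a model in which the exact FR fails. With $\ze$ denoting the strength of the perturbation, the conclusions are as follows.

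\begin{itemize}
\item Every steady state obeys (\ref{FR}) for all large $\zt$, with a tolerance $O(\ze^k)$ for every $k$. The corresponding bound on (\ref{cond}) holds uniformly in $t$.
\item If equilibrium correlations decay without time averaging and the field is of order $\ze$, the FR for exponential moments holds with relative error $O(1/\zt)+O(\ze^k)$. Its convergence time is thus independent of the field.
\item These statements apply to any number of weakly interacting, individually thermostatted particles on a negatively curved manifold. We know of no earlier rigorous steady state FR for such systems.
\item The tolerance is optimal. Given any positive function of $\ze$ which vanishes faster than all powers, there is a system in our class which violates the FR by that amount.
\end{itemize}

\section{TRANSIENT FLUCTUATION RELATION}

The phase space $\cM$ is a compact connected manifold of dimension $d$, without boundary. Maps, vector fields and phase functions are $C^\infty$ unless otherwise stated. Time is discrete; for a flow, one takes the evolution over a unit time. We write $\nu(u)=\int u\,d\nu$.

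The reference dynamics is a diffeomorphism $S_0$ which preserves a probability measure $\mu_e$ with smooth positive density. Time reversal is an involution $i$ which also preserves $\mu_e$. We set $K_0u=u\circ S_0$, and denote the equilibrium correlation functions by
\[
c_n(\phi,\chi)=\mu_e(\phi\,K_0^n\chi)-\mu_e(\phi)\mu_e(\chi).
\]
The following two conditions are assumed throughout.

\stat{(H) Hyperbolicity modulo symmetries.}{There is a continuous invariant splitting $T\cM=E^u\oplus E^c\oplus E^s$, with $E^u\neq0$, such that $DS_0^{-n}$ on $E^u$ and $DS_0^n$ on $E^s$ decay exponentially as $n\to\infty$. The bundle $E^c$, possibly zero, has a frame of smooth vector fields $Z_a$ which commute with $S_0$, i.e.\ $Z_aK_0=K_0Z_a$.}

\stat{(D) Decay of correlations.}{There are $\beta>0$ and an integer $r$ such that, for all $\phi,\chi$ and $m\ge1$,
\[
\Big|\frac1m\sum_{n=0}^{m-1}c_n(\phi,\chi)\Big|\le Cm^{-\beta}\|\phi\|_{C^r}\|\chi\|_{C^r}.
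\]}

We say that (D$^+$) holds if such a bound holds for $|c_m(\phi,\chi)|$ itself. This implies (D), with a possibly smaller $\beta$. We put $\sigma=2$ if (D$^+$) holds, and $\sigma=1$ otherwise. Condition (D) implies ergodicity. The divergence of $Z_a$ with respect to $\mu_e$ is invariant and has zero mean, so it vanishes, and $\mu_e(Z_au)=0$ for all $u$.

A family of functions or vector fields is said to be {\em of size} $\ze^j$ if, for every $p$, its $C^p$ norms are at most $C_p\ze^j$.

\stat{Definition.}{A driven family is a collection of triples $(\ze,S,f)$, with $0<\ze\le1$. Here $S$ is a diffeomorphism with $iSi=S^{-1}$, and $\mu_0=f\mu_e$ is a probability measure with $f\circ i=f$. Both $\ln f$ and, in charts, $S-S_0$ are of size $\ze$.}

The map $S$ may break all the symmetries $Z_a$. Constants denoted by $C$, or implied by $O(\cdot)$, may depend on $S_0$, on the bounds $C_p$, and on fixed indices such as $k$. They never depend on the member of the family, on time, or on the steady state. We always take $\ze$ below a threshold with the same dependence.

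Let $\mu_t$ be the image of $\mu_0$ under $S^t$, and let
\[
\phi_{0,\zt}=\sum_{n=0}^{\zt-1}\phi\circ S^n,\qquad \overline\phi_{0,\zt}=\phi_{0,\zt}/\zt .
\]
The dissipation function is
\be
\zW=\ln f-\ln f\circ S-\ln\Jac S ,
\label{omega}
\ee
where the Jacobian refers to $\mu_e$. It is of size $\ze$.

Define $\psi^*=\psi\circ i\circ S$. From $SiS=i$ one gets $\zW^*=-\zW$ and $\psi_{0,\zt}\circ iS^\zt=(\psi^*)_{0,\zt}$. The Jacobian of the involution $iS^\zt$ with respect to $\mu_0$ is $e^{-\zW_{0,\zt}}$. Changing variables by this involution gives the known relation \cite{ES,SRE,JPR}:

\vskip 8pt\noindent{\bf Transient $\psi$-FR:}
\be
\mu_0\big(e^{\psi_{0,\zt}}\big)=\mu_0\big(e^{(\psi^*-\zW)_{0,\zt}}\big).
\label{TFR}
\ee
In particular, $\mu_0(e^{-\alpha\zW_{0,\zt}})$ is unchanged under $\alpha\to1-\alpha$.

Because we do not assume that the system relaxes, we use a wide notion of steady state.

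\stat{Definition.}{A steady state is an $S$-invariant probability measure $\mu_\infty$ such that, for every continuous $\phi$,
\[
\mu_\infty(\phi)\le\mathop{\rm ess\,sup}_{\zG}\ \limsup_{n\to\infty}\overline\phi_{0,n}(\zG),
\]
the essential supremum being taken with respect to $\mu_0$.}

For almost every initial phase, every limit point of the statistics collected along its trajectory is a steady state; to see this, use a countable dense set of $\phi$. By Fatou's lemma, so is every limit point of the time averaged evolution of an absolutely continuous ensemble. In particular steady states exist, and they include all physical measures. For flows, Fubini's theorem shows that continuous time averages are covered as well.

\section{REWEIGHTED ENSEMBLES}

In this section only (H) is used. We test phase functions against densities carried by expanding submanifolds, as in the method of standard pairs \cite{Dol2,DSL} and in the norms of Gou\"ezel and Liverani \cite{GL}.

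There is a continuous metric in which the three bundles are orthogonal, the $Z_a$ are orthonormal, and $DS_0|_{E^s}$ and $DS_0^{-1}|_{E^u}$ have norm at most $\theta^2$, for some $\theta<1$. Fix a smooth metric close to it, and a narrow cone field around $E^u$. Let $\cS$ be the set of diffeomorphisms in a small $C^1$ neighborhood of $S_0$ whose $C^p$ norms are bounded by prescribed constants. These constants are taken large enough for $\cS$ to contain all the small perturbations of $S_0$ used below.

By continuity, if $S\in\cS$ and $E$ is a subspace of the cone of dimension $\dim E^u$, then $DS\,E$ lies in the cone, and
\be
\|(DS|_E)^{-1}\|\le\theta,\qquad \|DS|_{T\cM/E}\|\le\theta^{-1},\qquad \|DS_0|_{T\cM/(E\oplus E^c)}\|\le\theta .
\label{cone}
\ee

Let $W$ be an embedded submanifold of dimension $\dim E^u$, not necessarily closed, tangent to the cone. In normal coordinates at $\zG\in W$, it is locally the graph of a map $g$ from its tangent space to its normal space, with $g(0)=0$ and $Dg(0)=0$. We call $W$ {\em admissible} if $|D^jg(0)|\le\ell_j$ for all $j\ge2$ and all $\zG\in W$. The constants $\ell_j$ are chosen in Lemma 1.

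For a scalar or vector valued function $\rho$ on $W$, let $|\partial^j\rho|(\zG)$ be the norm of its $j$-th derivative at $0$ in this graph chart. Integrating with respect to the volume of $W$, define
\be
\|\rho\|_q=\int_W\sum_{j=0}^q|\partial^j\rho|,\qquad |u|_q=\sup\Big|\int_W\rho\,u\Big| .
\label{norms}
\ee
The supremum is over admissible $W$ and compactly supported scalar $\rho$ with $\|\rho\|_q\le1$. Clearly $|u|_{q+1}\le|u|_q\le\sup|u|$.

\stat{Lemma 1.}{The $\ell_j$ can be chosen so that $\cM$ is covered by finitely many smooth foliation boxes with admissible plaques, and so that every $S\in\cS$ maps admissible manifolds to admissible manifolds.

Moreover, let $b_l$ be scalar or matrix valued functions on $S^lW$. Suppose that $|b_l|\le w_l$ and $|\partial^jb_l|\le Cw_l$ for $1\le j\le q$, with positive functions $w_l$. Define $\rho_n$ on $S^nW$ by
\[
\int_{S^nW}\rho_n\,u=\int_W(b_{n-1}\circ S^{n-1})\cdots b_0\,\rho\ u\circ S^n\qquad\mbox{for all }u .
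\]
Then
\be
\|\rho_n\|_q\le C\int_W\prod_{l<n}w_l\circ S^l\ \sum_{j\le q}|\partial^j\rho| .
\label{transport}
\ee}

\proof For the boxes, take parallel affine discs in finitely many small charts. This only requires each $\ell_j$ to be large enough.

In normal coordinates at $\zG$ and $S\zG$, split into tangent and normal parts, write $S=(S_1,S_2)$. The graph $\tilde g$ of $SW$ satisfies $\tilde g(S_1(x,g(x)))=S_2(x,g(x))$. Differentiate $j\ge2$ times at $0$, using $Dg(0)=D\tilde g(0)=0$ and (\ref{cone}). This gives
\[
|D^j\tilde g(0)|\le\theta^{j-1}|D^jg(0)|+C_j ,
\]
where $C_j$ depends only on $\cS$ and on bounds for the derivatives of $g,\tilde g$ of order less than $j$. The $\ell_j$ can therefore be chosen inductively.

The inverse of $S|_W$ has first derivative at most $\theta$ in these charts. Its higher derivatives, and the derivatives of $\ln\Jac(S|_W)$, are uniformly bounded. At a given point of $W$ put
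\[
a_j(n)=\frac{|\partial^j\rho_n|\circ S^n\ \Jac(S^n|_W)}{\prod_{l<n}w_l\circ S^l}.
\]
The chain and product rules give $a_0(n+1)\le a_0(n)$ and, for $1\le j\le q$,
\[
a_j(n+1)\le\theta^ja_j(n)+C\sum_{j'<j}a_{j'}(n).
\]
By induction on $j$, we have $a_j(n)\le C\sum_{j'\le j}a_{j'}(0)$ for all $n$. Integration over $W$ gives (\ref{transport}).\qed

For $S\in\cS$ and $\|\psi\|_{C^q}\le1$, Lemma 1 and the product rule yield
\be
|K_0^nu|_q\le C|u|_q,\qquad |e^\psi\,u\circ S|_q\le C|u|_q,\qquad |\chi u|_q\le C\|\chi\|_{C^q}|u|_q .
\label{weak}
\ee
Call $\Psi=\sum_{l<n}\psi_l\circ S^l$ a {\em weight of length $n$} if $\|\psi_l\|_{C^q}\le1$ for all $l$; the case $n=0$ is allowed. Use a partition of unity subordinate to the boxes, apply (\ref{transport}) on each plaque with $b_l=w_l=e^{\psi_l}$, and integrate over the plaques. The result is
\be
|\mu_e(\chi\,e^\Psi\,u\circ S^n)|\le C\|\chi\|_{C^q}\,|u|_q\,\mu_e(e^\Psi).
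\label{volume}
\ee

\stat{Definition.}{Given $S$, the class $\cP_q$ consists of the probability measures $\nu$ such that
\be
|\nu(e^\Psi\,u\circ S^n)|\le C_q^*\,|u|_q\,\nu(e^\Psi)
\label{regular}
\ee
for all $n\ge0$, all weights $\Psi$ of length $n$, and all $u$. The constant $C_q^*$ is fixed, using (\ref{volume}), so that $\mu_0\in\cP_q$ for all members of the family.}

The class $\cP_q$ is convex and weakly closed. For $\|\psi\|_{C^q}\le1$, introduce the weighted evolution operator and the reweighted ensembles
\be
Ku=e^\psi\,u\circ S,\qquad \nu_n(u)=\frac{\nu(K^nu)}{\nu(K^n1)} .
\label{tilt}
\ee
Note that $K^n1=e^{\psi_{0,n}}$. Weights can be concatenated, so $\nu\in\cP_q$ implies $\nu_n\in\cP_q$ for all $n$, with the same constant.

The next lemma is a version of the known fact that limits of time averages are $u$-Gibbs states \cite{Dol2,BDV}.

\stat{Lemma 2.}{All the ensembles $\mu_t$ and all the steady states belong to $\cP_q$, for every $q$.}

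\proof For $\mu_t$, take $\psi=0$ in (\ref{tilt}). Now let $\phi$ be smooth, and let $a=\sup_{\nu\in\cP_q}\nu(\phi)$. Take $\psi=s\phi$ with small $s>0$, and $\nu=\mu_0$. Then
\[
\mu_0(e^{s\phi_{0,n}})=\prod_{l<n}\nu_l(e^{s\phi})\le e^{n(sa+C_\phi s^2)} .
\]
By the Chebyshev inequality and the Borel--Cantelli lemma, $\limsup\overline\phi_{0,n}\le a+2C_\phi s$ almost everywhere. Letting $s\to0$ gives $\mu_\infty(\phi)\le a$. Thus no smooth function separates $\mu_\infty$ from the closed convex set $\cP_q$, and the Hahn--Banach theorem gives $\mu_\infty\in\cP_q$.\qed

Because $\cP_q$ is preserved, an approximate eigenfunction of $K$ controls exponential moments for all times. The argument is of Collatz--Wielandt type and needs no spectral gap.

\stat{Lemma 3.}{Suppose that a function $h$ and a number $\kappa$ satisfy
\be
|h-1|_q+|\kappa-1|\le C\ze,\qquad |Kh-\kappa h|_q\le C\ze^k .
\label{quasi}
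\ee
Then, for every $\nu\in\cP_q$ and every $\zt\ge1$,
\be
\ln\nu(e^{\psi_{0,\zt}})=\zt\ln\kappa+\ln\nu(h)-\ln\nu_\zt(h)+O(\zt\ze^k),
\label{compare}
\ee
and $\nu_n(h)=1+O(\ze)$ for all $n\ge0$.}

\proof Apply (\ref{regular}), with the weight of length zero, to $\nu_n$. This gives $\nu_n(h)=1+O(\ze)$ and
\[
\frac{\nu(K^{n+1}h)}{\nu(K^nh)}=\frac{\nu_n(Kh)}{\nu_n(h)}=\kappa\,\big(1+O(\ze^k)\big).
\]
Multiply these identities for $n<\zt$, and use $\nu(K^\zt h)=\nu_\zt(h)\,\nu(e^{\psi_{0,\zt}})$.\qed

\section{DECAY OF CORRELATIONS}

To construct $h$, we must invert $1-K_0$ repeatedly, on functions whose ordinary derivatives are very large. We first show that their derivatives stay bounded in the seminorms (\ref{norms}).

Fix finitely many vector fields $X_l$ such that $v=\sum_l\langle v,X_l\rangle X_l$ for every tangent vector $v$. They are obtained by multiplying local orthonormal frames by functions whose squares sum to one. Write $X^\bl$ and $Z^\ba$ for products of $|\bl|$ fields $X_l$ and of $|\ba|$ fields $Z_a$, and set
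\[
[u]_{p,q}=\max_{|\bl|+|\ba|\le p}|X^\bl Z^\ba u|_{q+|\bl|}.
\]
For a family of functions, $u=O_q(s)$ means that $[u]_{p,q}\le C_ps$ for every $p$. A family of size $\ze$ is $O_0(\ze)$.

Each commutator $[Z_a,X_l]$ is a smooth combination of the fields $X_{l'}$. Hence a differential operator of order $j$, with coefficients of size $\ze^j$, maps $O_q(s)$ to $O_{q+j}(\ze^js)$. The fields $Z_a$ map $O_q(s)$ to $O_q(s)$.

For small $\ze$, write $S=\exp(V)\circ S_0$, where $\exp(V)$ is the map $\zG\mapsto\exp_\zG V(\zG)$ and $V$ is of size $\ze$. Let $\psi$ be of size $\ze$, and let
\[
K^{(t)}u=e^{t\psi}\,u\circ\exp(tV)\circ S_0 .
\]
Each $t$-derivative produces one factor $\psi$ or $V$, and at most one derivative of $u$. So $\partial_t^jK^{(t)}$ equals $K^{(t)}$ times a differential operator of order at most $j$, with coefficients of size $\ze^j$. Taylor's formula and (\ref{weak}) give
\be
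K=\sum_{j=0}^kK_0D_j+\mathcal E_k,\qquad |\mathcal E_ku|_{q+k+1}\le C\ze^{k+1}[u]_{k+1,q}.
\label{taylor}
\ee
Here $D_0=1$, and $D_j$ is a differential operator of order at most $j$ with coefficients of size $\ze^j$. In particular,
\be
|(K-K_0)u|_{q+1}\le C\ze\,[u]_{1,q}.
\label{first}
\ee

The following estimate adapts the integration by parts of \cite{GL} to the presence of neutral directions.

\stat{Lemma 4.}{For all $p,q$ and $n\ge0$,
\be
[K_0^nu]_{p,q}\le C(1+n)^p\theta^n[u]_{p,q}+C\max_{|\ba|\le p}|Z^\ba u|_q .
\label{LY}
\ee
In particular, $[K_0^nu]_{p,q}\le C[u]_{p,q}$.}

\proof We use induction on $p$. The case $p=0$ is in (\ref{weak}). Words of length less than $p$ are covered by the induction hypothesis. So are words ending in some $Z_a$, since $Z_a$ commutes with $K_0$. It remains to treat $X^\bl$ with $|\bl|=p$.

Let $W$ be admissible and $W'=S_0W$. Along $W'$, decompose $DS_0X_l$ into a part tangent to $W'$, a combination of the $Z_a$, and a part orthogonal to $TW'\oplus E^c$. Expand the last part in the fields $X_{l'}$, with coefficients $b_{l'l}$. By (\ref{cone}) and the choice of the $X_l$, the matrix $b$ has norm at most $\theta$. All the coefficients of this decomposition have bounded derivatives along $W'$, because they are smooth functions of the point and of the tangent space.

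Compare principal symbols at the points of $W'$. The function $(X^\bl K_0v)\circ S_0^{-1}$ equals there $\sum_{\bl'}(b^{\otimes p})_{\bl'\bl}X^{\bl'}v$, plus terms of three kinds:
\begin{itemize}
\item $TX^{\bl''}v$, with $T$ tangent to $W'$ and $|\bl''|=p-1$;
\item multiples of $X^{\bl''}Z_av$, with $|\bl''|=p-1$;
\item terms of order less than $p$.
\end{itemize}
Their coefficients again have bounded derivatives along $W'$. Integrate against a test function $\rho=(\rho_\bl)$, and integrate the terms of the first kind by parts. This gives
\[
\Big|\int_W\sum_\bl\rho_\bl X^\bl K_0v-\int_{W'}\sum_\bl\rho_{1,\bl}X^\bl v\Big|\le C\|\rho\|_{q+p}\Big([v]_{p-1,q}+\max_a[Z_av]_{p-1,q}\Big),
\]
where $\rho_1$ is $\rho$ transported with the matrix weight $b^{\otimes p}$.

Repeat this $n$ times. By Lemma 1, the successive test functions satisfy $\|\rho_j\|_{q+p}\le C\theta^j\|\rho\|_{q+p}$. Therefore
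\[
|X^\bl K_0^nu|_{q+p}\le C\theta^n[u]_{p,q}+C\sum_{j=1}^n\theta^j\Big([K_0^{n-j}u]_{p-1,q}+\max_a[K_0^{n-j}Z_au]_{p-1,q}\Big).
\]
Inserting the induction hypothesis gives (\ref{LY}).\qed

We can now use (D). Let
\[
\mathcal A_m=\frac1m\sum_{n<m}K_0^n,\qquad \beta_q=\frac{\beta}{2d+2r+q+1}.
\]
The exponents $\beta_q$ may be very small. What matters is that $\sum_q\beta_q$ diverges.

\stat{Lemma 5.}{For every $q$ there are an integer $q'$ and polynomials $G_m$ in $K_0$, $m=1,2,4,\dots$, with the following properties. If $u=O_q(1)$ and $\mu_e(u)=0$, then
\be
|K_0^2\mathcal A_mu|_{q+1}\le Cm^{-\beta_q}\quad\mbox{for all integers } m\ge1,
\label{decay}
\ee
\be
G_mu=O_{q'}(1),\qquad (1-K_0)G_mu-u=O_{q'}(m^{-3}).
\label{inverse}
\ee
If {\rm (D$^+$)} holds, then also $K_0^nu=O_{q'}((1+n)^{-3})$.}

\proof We compare $K_0$ with a noisy version of itself. Let $\chi$ be a smooth radial probability density supported in the unit ball. For small $\eta$, set
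\[
\widetilde Ku=\int\chi(y)\,u\circ\exp\Big(\eta\sum_ly_lX_l\Big)\circ S_0\,dy .
\]
By (\ref{weak}), $\widetilde K$ is bounded in each seminorm $|\cdot|_q$. By (\ref{first}),
\be
|(K_0-\widetilde K)u|_{q+1}\le C\eta[u]_{1,q}.
\label{noise}
\ee
The vector $\sum_ly_lX_l$ has a fixed smooth radial density on each tangent space. Hence $\widetilde Ku(\zG)=\mu_e(k_\eta(\zG,\cdot)u)$, with a smooth probability kernel $k_\eta$ whose derivatives of order $j$ are $O(\eta^{-d-j})$. By (\ref{volume}) with $n=0$,
\[
\|\widetilde Ku\|_{C^r}\le C\eta^{-d-r-q}|u|_q .
\]
Now write
\[
K_0^2\mathcal A_mu=(K_0-\widetilde K)\mathcal A_mK_0u+\widetilde K\mathcal A_m(K_0-\widetilde K)u+\widetilde K\mathcal A_m\widetilde Ku .
\]
The first two terms are $O(\eta)$ in $|\cdot|_{q+1}$, by (\ref{noise}) and Lemma 4. By (D), the third term equals
\[
\mu_e(\widetilde Ku)+O(m^{-\beta}\eta^{-2d-2r-q})
\]
at every point. Also $\mu_e(\widetilde Ku)=\mu_e((\widetilde K-K_0)u)=O(\eta)$. Taking $\eta$ to be a small multiple of $m^{-\beta_q}$ proves (\ref{decay}).

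Each $Z^\ba u$ is $O_q(1)$ and has zero mean, so (\ref{decay}) applies to it. Put $B_m=K_0^{m+2}\mathcal A_m$. Applying (\ref{LY}), with $n=m$, to $K_0^2\mathcal A_mu$ gives
\[
B_mu=O_{q+1}(m^{-\beta_q}).
\]
Choose $N$ with $\beta_q+\dots+\beta_{q+N-1}\ge3$, and let $q'=q+N$. Then $B_m^Nu=O_{q'}(m^{-3})$.

Define $G_m$ by the polynomial identity $(1-K_0)G_m=1-B_m^N$. This gives the second part of (\ref{inverse}). For the first part, observe that $B_{2m}^N=B_m^NQ_m(K_0)$, where $Q_m(z)=(z^m(1+z^m)/2)^N$. The polynomial $(1-Q_m(z))/(1-z)$ has nonnegative coefficients, with sum at most $2Nm$. By Lemma 4,
\[
(G_{2m}-G_m)u=O_{q'}(m^{-2}).
\]
Summing over powers of two proves (\ref{inverse}).

Under (D$^+$), the same proof applies with $K_0^m$ in place of $\mathcal A_m$. It gives $K_0^{N(2m+2)}u=O_{q'}(m^{-3})$, and Lemma 4 handles the intermediate times.\qed

\section{STEADY STATE FLUCTUATION RELATIONS}

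We first show that the transient and steady state exponential moments agree.

\stat{Steady State $\psi$-FR.}{Assume {\rm (H)} and {\rm (D)}. Consider a driven family and phase functions $\psi$ of size $\ze$. For every $k$ there are $C,\ze_0>0$ such that the following holds for $\ze\le\ze_0$. If $\nu$ is any steady state or any of the ensembles $\mu_t$, then, for all $\zt\ge1$,
\be
\big|\ln\nu(e^{\psi_{0,\zt}})-\ln\mu_0(e^{\psi_{0,\zt}})\big|\le C(\ze^\sigma+\zt\ze^k).
\label{main}
\ee
Consequently,
\be
\left|\ln\frac{\nu(e^{\psi_{0,\zt}})}{\nu(e^{(\psi^*-\zW)_{0,\zt}})}\right|\le C(\ze^\sigma+\zt\ze^k).
\label{psiFR}
\ee}

\proof We may take $k\ge3$. We build $h$ and $\kappa$ by the Rayleigh--Schr\"odinger recursion. Let $m\ge\ze^{-k}$ be a power of two. Put $h_0=1$, $\kappa_0=1$ and, for $1\le j\le k$,
\be
\kappa_j=\sum_{l=1}^j\mu_e(D_lh_{j-l}),\qquad u_j=\sum_{l=1}^j(K_0D_l-\kappa_l)h_{j-l},\qquad h_j=G_mu_j .
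\label{RS}
\ee
At each step, $G_m$ is the polynomial given by Lemma 5 for the current index $q$. By induction, $u_j$ and $h_j$ have zero mean, $\kappa_j=O(\ze^j)$, and $u_j,h_j=O_{q_j}(\ze^j)$, with indices $q_j$ independent of $\ze$.

Let $h=\sum_{j=0}^kh_j$ and $\kappa=\sum_{j=0}^k\kappa_j$. By (\ref{taylor}),
\[
Kh-\kappa h=\sum_{j=1}^k\big[u_j-(1-K_0)h_j\big]+\sum_{\substack{l,j\le k\\ l+j>k}}(K_0D_l-\kappa_l)h_j+\mathcal E_kh .
\]
By (\ref{inverse}) and (\ref{taylor}), all the terms are $O(\ze^k)$ in $|\cdot|_q$, for some $q$ depending on $k$. Thus (\ref{quasi}) holds. Lemmas 2 and 3 now give
\be
\ln\nu(e^{\psi_{0,\zt}})=\zt\ln\kappa+O(\ze^\sigma+\zt\ze^k)
\label{kappa}
\ee
with $\sigma=1$.

Suppose next that (D$^+$) holds. To obtain $\sigma=2$ from (\ref{compare}), we must show that $\nu_n(h)=1+O(\ze^2)$ for all $n\ge0$. Since $h-1$ has zero mean and is $O_q(\ze)$, it suffices to prove that $\nu_n(u)=O(\ze)$ whenever $u=O_q(1)$ has zero mean.

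We have $\nu_{n+1}(v)=\nu_n(Kv)/\nu_n(e^\psi)$, and $\nu_n\in\cP_{q'+1}$. By (\ref{first}),
\[
|\nu_{n+1}(v)-\nu_n(K_0v)|\le C\ze[v]_{1,q'} .
\]
Apply this to $v=K_0^ju$, and sum using the last statement of Lemma 5. The result is
\be
\nu_n(u)=\nu(K_0^nu)+O(\ze).
\label{duhamel}
\ee
By (\ref{volume}), $\mu_0(u)=\mu_e((f-1)u)=O(\ze)$ for all such $u$. Equation (\ref{duhamel}) with $\psi=0$ then gives $\mu_t(u)=O(\ze)$. It also gives $\mu_\infty(u)=O(\ze)$, by invariance and by letting $n\to\infty$. These bounds apply to $K_0^nu$, uniformly in $n$. Substituting them into (\ref{duhamel}), now for the given $\psi$, yields $\nu_n(u)=O(\ze)$. This proves (\ref{kappa}) with $\sigma=2$.

The number $\kappa$ does not depend on $\nu$, so (\ref{kappa}) implies (\ref{main}). Combining (\ref{main}) with the transient relation (\ref{TFR}) gives (\ref{psiFR}).\qed

To pass from moments to probabilities, we need the dissipation to fluctuate. Suppose that
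\be
\zW=FJ,\qquad 0<F\le\ze,\qquad J-J_0\ \mbox{ is of size }\ze,
\label{field}
\ee
where $F$ is the field and $J_0$ is a fixed phase function. The field is allowed to be smaller than $\ze$, because $\ze$ also measures nondissipative perturbations, such as interactions. The Green--Kubo coefficient is
\be
L=\lim_{n\to\infty}v_n,\qquad v_n=\frac1{2n}\,\mu_e\Big[\Big(\sum_{j<n}K_0^j\hat J_0\Big)^2\Big],
\label{GK}
\ee
where a hat denotes subtraction of the mean with respect to $\mu_e$. The proof below shows that this limit exists.

\stat{Steady State $\zW$-FR.}{Assume {\rm (H)}, {\rm (D)}, (\ref{field}) and $L>0$. For every $k$ and $R>0$ there are $C,\ze_0>0$ such that the following hold for $\ze\le\ze_0$, for all $\zt\ge1$, and for $\nu$ any steady state or any $\mu_t$.

{\rm (a)} For $|\alpha-\frac12|\le R\ze/F$,
\be
\ln\nu(e^{-\alpha\zW_{0,\zt}})=\zt LF^2\alpha(\alpha-1)(1+o(1))+O(\ze^\sigma+\zt\ze^k),
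\label{parabola}
\ee
where $o(1)\to0$ uniformly as $\ze\to0$, and
\be
\left|\ln\frac{\nu(e^{-\alpha\zW_{0,\zt}})}{\nu(e^{-(1-\alpha)\zW_{0,\zt}})}\right|\le C(\ze^\sigma+\zt\ze^k).
\label{laplace}
\ee

{\rm (b)} If $|A|+\zd\le R\ze F$ and $\zd\ge C(\ze\zt^{-1/2}+\ze^k)$, then both probabilities below are positive, and
\be
\left|\frac1\zt\ln\frac{\nu(\Wz\in A_\zd^+)}{\nu(\Wz\in A_\zd^-)}-A\right|\le2\zd .
\label{window}
\ee}

\proof Inequality (\ref{laplace}) is (\ref{psiFR}) for $\psi=-\alpha\zW$. For the rest, apply the construction (\ref{RS}), to order $2k+1$, to $\psi=-z\ze J$, where $z=\alpha F/\ze$ ranges over a bounded interval. Put $e(\alpha)=\ln\kappa$, so that $e(0)=0$.

Each $\kappa_j$ is a polynomial in $z$ of degree at most $j$. It is $O(\ze^j)$ on the interval, hence so are its coefficients. Therefore
\[
\ln\kappa=\kappa_1+\kappa_2-\tfrac12\kappa_1^2+O(\ze^3),
\]
where the error bound also holds for the first two derivatives in $z$. From (\ref{RS}),
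\[
\kappa_1=\mu_e(\psi),\qquad h_1=G_m\hat\psi,\qquad \kappa_2=\tfrac12\mu_e(\psi^2)+\mu_e(\psi K_0h_1)+\mu_e(Vh_1).
\]
The terms $\kappa_1$ and $\mu_e(Vh_1)$ are linear in $z$. It follows that
\[
e''(\alpha)=2F^2\big(L_m+O(\ze)\big),\qquad L_m=\tfrac12\mu_e(\hat J_0^2)+\mu_e(\hat J_0K_0G_m\hat J_0).
\]
To identify $L_m$, let $w=G_m\hat J_0$. By (\ref{inverse}), $\hat J_0=(1-K_0)w+O_{q'}(m^{-3})$. Inserting this in the correlation sum for $v_n$ and telescoping, we find
\[
v_n=L_m-\mu_e(\hat J_0K_0\mathcal A_nw)+O(nm^{-3}).
\]
The middle term is $O(n^{-\beta_{q'}})$ uniformly in $m$, by (\ref{decay}) and the invariance of $\mu_e$. Letting first $m$ and then $n$ tend to infinity shows that $L_m$ and $v_n$ converge to the same limit $L$. Hence $e''=2LF^2(1+o(1))$.

Apply (\ref{kappa}) to $\mu_0$, use (\ref{TFR}), and let $\zt\to\infty$. This gives $e(\alpha)-e(1-\alpha)=O(\ze^{2k})$. Let $\bar e(\alpha)=\frac12(e(\alpha)+e(1-\alpha))$, and write $Y=\zW_{0,\zt}$. Then $\bar e$ is exactly symmetric, $\bar e(0)=O(\ze^{2k})$, and
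\be
|\ln\nu(e^{-\alpha Y})-\zt\bar e(\alpha)|\le\Delta:=C(\ze^\sigma+\zt\ze^{2k}),\qquad \bar e''=2LF^2(1+o(1)).
\label{ebar}
\ee
Integrating $\bar e''$ twice, with $\bar e'(\frac12)=0$, proves (\ref{parabola}).

For (b), use (\ref{ebar}) on the interval $|\alpha-\frac12|\le2R\ze/(LF)$, where $LF^2\le\bar e''\le3LF^2$. For $|a|\le R\ze F$, the equation $-\bar e'(\alpha)=a$ has a solution $\alpha_a$ with $|\alpha_a-\frac12|\le R\ze/(LF)$. Define
\[
I(a)=-\alpha_aa-\bar e(\alpha_a).
\]
Then $I'(a)=-\alpha_a=O(\ze/F)$. The symmetry of $\bar e$ gives $\alpha_{-a}=1-\alpha_a$, hence $I(-a)=I(a)+a$.

Let $U$ be either of the intervals $A_\zd^\pm$, and let $a_*$ minimize $I$ on its closure. Then $\alpha_{a_*}(a-a_*)\le0$ for all $a\in U$, and the Chebyshev inequality gives
\be
\nu(Y/\zt\in U)\le e^{-\zt I(a_*)+\Delta}.
\label{upper}
\ee

For a lower bound, let $\zd_0=C_1F(\zt^{-1/2}+\ze^k)$, with $C_1$ large. If the constant in (b) is large enough, then $\zd_0\le\zd$. Choose $a$ with $|a-a_*|\le\zd_0$ and $(a-\zd_0,a+\zd_0)\subset U$. Let $\tilde\nu$ be the probability measure proportional to $e^{-\alpha_aY}\nu$. For $s=\pm\zd_0/(3LF^2)$, the point $\alpha_a-s$ is still in our interval, so (\ref{ebar}) gives
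\[
\tilde\nu\big(e^{s(Y-\zt a)}\big)\le\exp\big(2\Delta+\tfrac32LF^2s^2\zt\big).
\]
Therefore
\[
\tilde\nu(|Y/\zt-a|\ge\zd_0)\le2\exp\Big(2\Delta-\frac{\zt\zd_0^2}{6LF^2}\Big)\le\frac12 ,
\]
by the choice of $C_1$. Returning to $\nu$, we obtain
\be
\nu(Y/\zt\in U)\ge\tfrac12\exp\big(-\zt I(a)-\zt|\alpha_a|\zd_0-\Delta\big).
\label{lower}
\ee

The conditions on $\zd$ imply $\zt^{-1/2}\le\ze$, provided that $C\ge R$. So (\ref{upper}) and (\ref{lower}) give
\[
\frac1\zt\ln\nu(Y/\zt\in U)=-\inf_UI+O(\ze\zt^{-1/2}+\ze^k).
\]
Finally, $I(-a)=I(a)+a$ shows that $\inf_{A_\zd^-}I-\inf_{A_\zd^+}I$ lies in $[A-\zd,A+\zd]$. Increasing $C$ proves (\ref{window}).\qed

Some consequences are worth recording. For simplicity, let the whole perturbation be of the order of the field, so that we may take $\ze=F$.

First, (\ref{window}) is the relation (\ref{FR}) with $\zd=\gamma/2$. It holds for every tolerance $4CF^k\le\gamma\le RF^2$ and every $\zt\ge(4CF/\gamma)^2$, with no upper limit on $\zt$. The values of $A$ cover any fixed multiple of $LF^2$. One may also declare $\ze=F^c$, for any $0<c<1$, which widens the range to $|A|\le F^{1+c}$.

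Second, under (D$^+$) and for fixed $\alpha\neq0,1$, the error in (\ref{laplace}) relative to the leading term in (\ref{parabola}) is $O(1/\zt)+O(F^{k-2})$. This proves, for exponential moments, the uniform convergence time anticipated in \cite{SRE}. The case $\alpha=1$ gives
\[
\mu_\infty(e^{-\zW_{0,\zt}})=1+O(F^2)\qquad\mbox{for }\zt\le F^{2-k}.
\]
The nonequilibrium partition identity thus persists in the steady state for times longer than any given power of $1/F$.

Third, the exact identity of Section 3 of \cite{SRE} equates the left side of (\ref{window}), for $\nu=\mu_t$, with $\zt^{-1}$ times the modulus of the logarithm of (\ref{cond}), up to an error $\zd$. That logarithm is therefore at most $3\zd\zt$ in modulus, uniformly in $t$.

\section{CONCLUSIONS}

The derivation of \cite{SRE} rests on a unique steady state and on an assumed bound for a conditional average in the driven system. For weakly driven systems obeying (H), we have replaced both by a two-point condition at equilibrium. The resulting FR holds in all steady states, with explicit convergence times.

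The two assumptions play separate roles. Expansion along $E^u$ confines all reweighted ensembles to one class, whatever the driving does to the neutral directions. Decay of equilibrium correlations then forces all members of that class to have the same exponential growth rates, to all orders in $\ze$. Reversibility is needed only to transfer the symmetry of the transient relation to the steady state.

We have not proven the FR with zero tolerance at fixed driving, and Appendix B shows that it is false under (H) and (D). Whether it holds under (H) and (D$^+$) is not decided here. The possible violation is in any case very hard to observe. It can affect the logarithm of a moment by a quantity of order one only when $\zt$ exceeds every power of $1/\ze$. For a field of order $\ze$, negative dissipation is then less probable than $\exp(-\ze^{-k})$, for every $k$.

Our constants depend on the number of particles. Hard collisions, and a single thermostat acting on all the particles, are outside our assumptions.

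\section*{APPENDIX A}

Let $Q$ be a compact connected Riemannian manifold without boundary, of dimension $d_Q\ge2$ and negative sectional curvature. Consider $N$ particles of unit mass and unit speed on $Q$, each with its own Gaussian isokinetic thermostat:
\be
\dot{\bf q}_j={\bf p}_j,\qquad \frac{D{\bf p}_j}{dt}={\bf G}_j-({\bf G}_j\cdot{\bf p}_j){\bf p}_j,\qquad {\bf G}_j=-g\nabla_jU+F{\bf E}_j({\bf q}_j).
\label{particles}
\ee
Here $D/dt$ is the covariant derivative, $U$ is any smooth interaction potential on $Q^N$, and the ${\bf E}_j$ are smooth vector fields. The phase space is the product of $N$ unit tangent bundles, $\mu_e$ is the Liouville measure, and $i$ reverses all momenta. Let $S$ be the evolution over a unit time, and let $\ze=\max(F,|g|)$.

The phase space expansion rate is
\[
\Lambda=-(d_Q-1)\sum_j{\bf G}_j\cdot{\bf p}_j .
\]
Put $1/k_BT=d_Q-1$. Then $f\propto e^{-gU/k_BT}$ is invariant for $F=0$, and $\ln f$ is of size $\ze$. In (\ref{omega}) the terms containing $U$ cancel, leaving
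\[
\zW=\frac F{k_BT}\int_0^1\sum_j{\bf E}_j\cdot{\bf p}_j\,dt .
\]
This is the work done by the field divided by $k_BT$, and it has the form (\ref{field}).

At $g=F=0$, the dynamics is a product of $N$ geodesic flows, each of which is Anosov. Thus (H) holds, with $Z_j$ the generator of the motion of particle $j$ alone. For $N\ge2$ the product flow is not Anosov.

The geodesic flow on $Q$ is a contact Anosov flow. By Liverani's theorem \cite{Liv}, its correlations decay exponentially for $C^1$ observables. Let $K_j$ be the evolution operator of particle $j$, and let $\Pi_j$ be the average over its phase. Then
\[
K_0^n-\Pi_1\cdots\Pi_N=\sum_{j=1}^N\Pi_1\cdots\Pi_{j-1}(K_j^n-\Pi_j)K_{j+1}^n\cdots K_N^n .
\]
Apply the one-particle estimate to the $j$-th term, with the other variables fixed. This proves (D$^+$).

The coefficient $L$ is a sum of $N$ nonnegative one-particle contributions. For the geodesic flow, the asymptotic variance of a smooth observable of zero mean vanishes only if the observable is a time derivative \cite{Ratner}. In that case its integral over every closed orbit vanishes. Hence $L>0$ as soon as some ${\bf E}_j$ has nonzero circulation around a closed geodesic. This is true of every electromotive field, meaning a field which is locally but not globally a gradient, because every nontrivial free homotopy class contains a closed geodesic.

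Both relations of Section 5 therefore hold for (\ref{particles}), for every $N$, with $\sigma=2$. If $|g|\le F^c$ for some $c>0$, the tolerance is smaller than every power of the field.

\section*{APPENDIX B}

It is known that the FR may fail when the attractor differs from its time reversal image \cite{BG,CG}. We show that mode locking produces this situation at arbitrarily weak driving, with a violation of any size that Section 5 permits.

\stat{Optimality.}{Let $s(\ze)>0$ satisfy $s(\ze)=o(\ze^k)$ for every $k$. There is a driven family, defined along a sequence $\ze\to0$, which obeys {\rm (H)}, {\rm (D)} and (\ref{field}), with $F=\ze$ and $L>0$, and has the following properties. Each member has a unique steady state, and
\be
\lim_{\zt\to\infty}\frac1\zt\ln\mu_\infty(e^{-\zW_{0,\zt}})=-s(\ze).
\label{viol}
\ee
For $A=\mu_\infty(\zW)$ and every $\zd>0$, both probabilities in (\ref{FR}) are positive for large $\zt$, and
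\be
\liminf_{\zt\to\infty}\frac1\zt\ln\frac{\mu_\infty(\Wz\in A_\zd^+)}{\mu_\infty(\Wz\in A_\zd^-)}\ge A+s(\ze)-\zd .
\label{viol2}
\ee}

\proof Let $\cM$ be the three-torus, with coordinates $(x,y,\xi)$ modulo one. Let $\mu_e$ be Lebesgue measure, $f=1$, and $i(x,y,\xi)=(x,-x-y,-\xi)$. Let $S_0$ be the product of the cat map $T_0(x,y)=(2x+y,x+y)$ and the rotation of $\xi$ by the golden mean $\omega$. Then $iS_0i=S_0^{-1}$, and (H) holds with $Z=\partial_\xi$.

To check (D), split an observable into its average over $(x,y)$ and a remainder. The correlations of the remainder decay exponentially. By Fourier series and the bound $|e^{2\pi\sqrt{-1}\,n\omega}-1|\ge c/|n|$, the average is a constant plus a bounded coboundary of the rotation. So (D) holds with $\beta=1$.

Let $j/N$ be a continued fraction convergent of $\omega$, and put $\ze=N^{-2}$ and $s=s(\ze)$. Then $|\omega-j/N|\le\ze$. Let $P^t$ and $\Phi^t$ be the flows of the vector fields
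\[
\cos2\pi(x+2y)\,\partial_y\qquad\mbox{and}\qquad(2\pi N)^{-1}\cos(2\pi N\xi)\,\partial_\xi .
\]
Both fields change sign under $i$, and $\Phi^t$ commutes with the rotation by $j/N$. Therefore
\[
S=T\times\varphi,\qquad T=P^\ze\circ T_0\circ P^\ze,\qquad \varphi(\xi)=\Phi^s(\xi)+j/N ,
\]
is reversible. The $C^p$ distance of $\Phi^s$ from the identity is $O(sN^p)$, which is smaller than every power of $\ze$. So these maps form a driven family.

The dissipation function splits as $\zW=\zW^T(x,y)+\zW^\varphi(\xi)$. Condition (\ref{field}) holds with $J_0=4\pi(v+v\circ T_0)$, where $v=\sin2\pi(x+2y)$. The functions $v\circ T_0^n$ are mutually orthogonal, so $L=16\pi^2$.

For small $\ze$, the map $T$ is a mixing Anosov map, with SRB measure $\mu^T$. Almost every $\xi$ converges under $\varphi$ to a single attracting orbit of period $N$, on which $\zW^\varphi=s$. Thus the only steady state is the product of $\mu^T$ and the uniform measure on that orbit. In this state, $\zW_{0,\zt}=\zW^T_{0,\zt}+s\zt$.

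By the Gallavotti--Cohen theorem \cite{GC,Ruelle,JPR}, the limit
\[
e_T(\alpha)=\lim_{\zt\to\infty}\zt^{-1}\ln\mu^T(e^{-\alpha\zW^T_{0,\zt}})
\]
exists and is analytic, with $e_T(\alpha)=e_T(1-\alpha)$ and $-e_T'(0)=\mu^T(\zW^T)$. In particular $e_T(1)=0$, which proves (\ref{viol}).

By the ergodic theorem, the numerator in (\ref{viol2}) tends to one. By the Chebyshev inequality, the denominator is at most $e^{-\zt(A-\zd)}\mu_\infty(e^{-\zW_{0,\zt}})$. Together with (\ref{viol}), this gives (\ref{viol2}).

It remains to check that the denominator is positive. Equation (\ref{parabola}), applied to $T$ alone, gives $e_T(\alpha)=L\ze^2\alpha(\alpha-1)+o(\ze^2)$ for $|\alpha|\le3$. By convexity,
\[
0<-e_T'(0)\le(2L+o(1))\ze^2,\qquad e_T'(3)\ge(4L+o(1))\ze^2 .
\]
Hence $-A-s=e_T'(0)-2s$ is an interior point of the range of $-e_T'$. By the G\"artner--Ellis theorem \cite{DZ}, every neighborhood of this value of $\zW^T_{0,\zt}/\zt$ has positive probability for large $\zt$.\qed

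In this model $\zW$ is bounded, and its autocorrelation with respect to the initial ensemble decays. Indeed, its two parts are independent, $T$ is a mixing Anosov map, and $\zW^\varphi\circ\varphi^n\to s$ almost everywhere. Nevertheless, (\ref{FR}) fails for every tolerance $\gamma<s(\ze)$, once $\zd$ is small. Reversibility, a unique steady state and the decay of the $\zW$-autocorrelation therefore do not imply the exact steady state FR, however close the system is to equilibrium.

\end{document}
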